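\documentclass[12pt]{iopart}
\usepackage{iopams}

\newcommand{\M}{\mathcal{M}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\result}[2]{\par\medskip\noindent{\bf Result #1.} {\it #2}\par\medskip}

\begin{document}

\title{Carnot beyond Symmetry:\\ The Exact Range of the Internal-Energy Formula for Discrete Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A noisy channel can be regarded as a thermal system with a temperature-dependent Hamiltonian. Kanter, Shental, Efraim and Yacov showed that for discrete symmetric channels with equiprobable symbols the mutual information, which is then the capacity, equals the boundary term $-\gamma U(\gamma)|_0^\beta$ of the internal energy. We replace this sufficient condition by necessary and sufficient ones, for arbitrary finite alphabets. With their Hamiltonian, and transition probabilities built from exponentials, the formula holds exactly when the output distribution is independent of the temperature. For channels of Boltzmann form this forces the used rows to be permutations of each other, but does not force equiprobable inputs. For a general analytic family of channels, some Hamiltonian expressible by quadratures gives the capacity in this way if and only if a lattice generated by two rules contains every integer vector. The capacity and the optimal prior are then elementary functions. Symmetric channels and Muroga's square channels are two special cases of this criterion.
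\end{abstract}

\maketitle

\section{Introduction}

Information theory and statistical physics share a notion of entropy, and the decoding of a noisy message has long been treated as a problem of thermal equilibrium~\cite{Sourlas,Nishimori}. One may ask how far this correspondence goes as a method of calculation. For which channels can the rate of reliable communication be read off from an energy?

A discrete memoryless channel turns an input symbol $x$ into an output symbol $y$ with probability $W_{xy}$, both alphabets being finite. We write $W_x$ for a row of this matrix and $h_x$ for its entropy in nats. A prior $p$ produces the output distribution $q=\sum_xp_xW_x$ and the mutual information $I=H(q)-\sum_xp_xh_x$. The capacity $C$ is the maximum of $I$ over $p$~\cite{Shannon}. The optimal $q$ is unique, and optimal priors are characterized by the Kuhn--Tucker conditions~\cite[Section 4.5]{Gallager}
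\begin{equation}\label{KT}
-h_x-W_x\cdot\ln q\le C,\qquad\mbox{with equality if }p_x>0.
\end{equation}

Shental and Kanter~\cite{SK} let the noise depend on an inverse temperature $\gamma=1/T$ and identified the posterior distribution with a Boltzmann distribution. The energy $E$ then depends on the temperature, and the second law becomes $dQ=TdS+\langle dE/dT\rangle dT$. From this law Kanter, Shental, Efraim and Yacov~\cite{KSEY} derived
\begin{equation}\label{old}
I=-\gamma U(\gamma)\Big|_0^\beta,\qquad
\Big\langle E+\gamma\frac{dE}{d\gamma}\Big\rangle_{x|y}=0
\end{equation}
for symmetric channels with $2^n$ equiprobable symbols, where $U$ is the internal energy. The equiprobable prior is optimal for these channels, so (\ref{old}) is also a formula for the capacity. They asked whether it extends to general discrete memoryless channels.

To make the question precise, regard the prior as a degeneracy of the energy levels~\cite{Peleg}. The weight $p_xe^{-\gamma E}$ is proportional to the posterior for every prior exactly when
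\begin{equation}\label{ham}
\gamma E(x,y)=-\ln W_{xy}(\gamma)+g_y(\gamma)
\end{equation}
for some functions $g_y$. The Hamiltonian of~\cite{KSEY} has $g=0$. Let $U$ be the average of $E$ over $x$ and $y$. Then
\begin{equation}\label{id}
I+\gamma U=H(q)+q\cdot g .
\end{equation}
We say that the \emph{simple form} holds on an interval if $I+\gamma U$ is constant there. When the interval starts at $\gamma=0$, with a channel that carries no information, this is the first identity in (\ref{old}).

For a prescribed prior the simple form can always be arranged. Peleg \emph{et al.}~\cite{Peleg} did so with $\gamma E=-\ln P(x|y)$, and $g=\ln q$ serves equally well. For the capacity, however, these Hamiltonians contain the unknown solution of (\ref{KT}). That solution is known for symmetric channels~\cite{Gallager}, for square invertible channels in which every input is used~\cite{Muroga,Nguyen}, and for certain non-square channels treated by Hayashi~\cite{Hayashi}. All these are sufficient conditions. The nearest negative results concern other questions, namely whether level sets of the entropy are semialgebraic~\cite{BW} and whether the capacity of a quantized Gaussian channel is analytic in the power~\cite{Khan}.

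Here we determine exactly when the simple form holds. Section~2 gives three examples, and Section~3 describes the algebraic relations obeyed by the optimal output. Section~4 treats the Hamiltonian of~\cite{KSEY} (Result~1). Section~5 shows how much symmetry is forced on channels of Boltzmann form (Result~2). Section~6 contains the main theorem, which covers every analytic family of channels and every Hamiltonian expressible by quadratures (Result~3).

The use of derivations to control relations among logarithms and exponentials is due to Ax~\cite{Ax} and Rosenlicht~\cite{Ros69,Ros76}. Our statements (\ref{ax}) and (\ref{B1})--(\ref{B3}) are versions of their lemmas and of the Kolchin--Ostrowski theorem~\cite{Kolchin}, and (\ref{birch}) is an infinitesimal form of Birch's uniqueness theorem~\cite{Birch}. The new ingredient is the splitting (\ref{split}), which follows from combining these tools with (\ref{KT}) and the positivity of the Fisher metric.

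\section{Channels with 3 Output Symbols}

We begin with three small channels, which behave in three different ways. Put $t=e^{-\gamma}$.

The first has the rows $(1,t,t^2)$, $(t,1,t^2)$ and $(t^2,t,1)$, each divided by $1+t+t^2$. Its columns are not permutations of each other. Nevertheless the prior
\begin{equation}\label{ex1}
p=\frac{(1+t+t^2,\;1-t^2,\;1+2t)}{3(1+t)}
\end{equation}
makes the output uniform, and it satisfies (\ref{KT}) because the rows have equal entropies. By (\ref{id}), $C=-\gamma U|_0^\beta$ with $g=0$, although the optimal prior is not equiprobable and changes with the temperature.

The second has two inputs, with rows $W_2=(a,b,c)$ and $W_1=W_2+\lambda(\gamma)(2,-1,-1)$. Subtracting the two equalities in (\ref{KT}) and exponentiating gives
\begin{equation}
(a+2\lambda p_1)^2=e^{(h_2-h_1)/\lambda}(b-\lambda p_1)(c-\lambda p_1).
\end{equation}
This is a quadratic equation for $p_1$. Thus $g=\ln q$ is an elementary function which yields the simple form, although the channel is neither symmetric nor square.

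The third is an asymmetric erasure channel, with rows $(1-t,t,0)$ and $(0,t^2,1-t^2)$. For $z=p_1/p_2$ the same subtraction gives
\begin{equation}\label{ex3}
\ln z+t\ln(z+t)=\frac{\gamma t^2}{1-t}.
\end{equation}
Exponentiation no longer produces a polynomial equation. We shall see that no Hamiltonian expressible by quadratures yields the simple form here.

\section{The Optimal Output}

What distinguishes these examples? To find out we need the algebraic relations among the optimal output probabilities and their logarithms. From now on the $W_{xy}(\gamma)$ are real-analytic. We fix a field $K$ of meromorphic functions which contains them and the complex constants, and which is closed under $D=d/d\gamma$.

Call an open interval \emph{regular} if each $W_{xy}$ vanishes everywhere or nowhere on it, and there is a fixed set of \emph{used} inputs $x=1,\ldots,k$ with the following property. At every temperature in the interval their rows are linearly independent, and they form the support of an optimal prior.

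Every interval contains a regular one. Indeed, an extreme point of the set of optimal priors is supported on independent rows. Fix a set of inputs and a positive integer $j$. Consider the temperatures at which this set is the support of an optimal prior whose weights are all at least $1/j$, and at which the Gram determinant of its rows is at least $1/j$. They form a closed set. These countably many closed sets cover the interval, so by Baire's theorem one of them contains an interval. It remains to avoid the isolated zeros of the $W_{xy}$.

On a regular interval we discard the outputs with $q_y=0$ and number the others $1,\ldots,m$. The Hessian of $I$ on the used simplex is negative definite. By the implicit function theorem $p$, $q$, $L=\ln q$ and $C$ are analytic, and
\begin{equation}\label{KT2}
W_x\cdot L=-h_x-C,\qquad x=1,\ldots,k.
\end{equation}
Since the rows are independent, each $p_x$ is a linear combination of the $q_y$ with coefficients in $K$.

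Let $\M$ be the field of germs of meromorphic functions at a point of the interval. All fields below lie between $\CC$ and $\M$, and such a field is \emph{differential} if it is closed under $D$. We write $\bar F$ for the elements of $\M$ that are algebraic over $F$. An \emph{$F$-derivation} is an $F$-linear map $\partial:\M\to\M$ obeying the Leibniz rule. These maps form a vector space over $\M$, and $\bar F$ is their common kernel~\cite[Chapter VIII]{Lang}. They respect algebraic relations, but need not obey $\partial\ln u=\partial u/u$.

Products and quotients of vectors are taken componentwise, and $u^n=\prod_iu_i^{n_i}$ for an integer vector $n$. Orthogonality in $\M^m$ refers to the bilinear dot product. The spans of a set $B$ over $\CC$ and over $\M$ are written $\CC B$ and $\M B$.

We use the following lemma of Rosenlicht~\cite[Proposition 4]{Ros76}.

\medskip\noindent
(R) \emph{Let $c\in\CC^r$, let $u\in\M^r$ have nonzero entries, and let $v\in\M$. Then $c\cdot(\partial u/u)=\partial v$ for all $F$-derivations if and only if $v\in\bar F$ and $c$ is a complex linear combination of integer vectors $n$ with $u^n\in\bar F$.}
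\medskip

\noindent Rosenlicht states it for coefficients that are linearly independent over the rationals. The form above follows by writing $c=\sum_ic_in_i$ with such coefficients $c_i$ and integer vectors $n_i$.

To a field $F$ we attach a lattice and a space of constant vectors,
\begin{equation}
\Lambda_F=\{n\in\ZZ^m:q^n\in\bar F\},\qquad
\Sigma_F=\{c\in\CC\Lambda_F:c\cdot L\in\bar F\}.
\end{equation}
To a derivation we attach the vectors $\xi=\partial q/q$ and $\eta=\partial L$.

Let $F$ be differential. As $\partial$ runs over the $F$-derivations, the vectors $\xi-\eta$ form a subspace of $\M^m$. The commutator $D\partial-\partial D$ is again an $F$-derivation, and since $DL=Dq/q$ its vector is $D(\xi-\eta)$. The subspace is therefore closed under $D$. Its reduced echelon basis is constant, because the derivative of a basis vector lies in the subspace and vanishes in all pivot positions. By (R), the constant vectors orthogonal to the subspace are those of $\Sigma_F$. Hence
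\begin{equation}\label{ax}
\{\xi-\eta:\ \partial\mbox{ an $F$-derivation}\}=\Sigma_F^\perp .
\end{equation}

Next we follow $\Sigma_F$ as the differential field $F$ grows. Call $\theta$ an \emph{integral} over $F$ if $D\theta\in\bar F$, and an \emph{exponential} if $D\theta/\theta\in\bar F$. Let $G$ be generated over $\bar F$ by finitely many such elements $\theta_j$. Discarding some of them without changing $\bar G$, we may assume that they are algebraically independent over $F$. On $\bar G$ put $\partial_j=\partial/\partial\theta_j$ for an integral and $\partial_j=\theta_j\,\partial/\partial\theta_j$ for an exponential. These commute with $D$, since the commutators vanish on $F$ and on the generators.

Take $c=\sum_ic_in_i\in\Sigma_G$ with $n_i\in\Lambda_G$, and put
\begin{equation}\label{bj}
b_j=\sum_ic_i\frac{\partial_jq^{n_i}}{q^{n_i}}-\partial_j(c\cdot L).
\end{equation}
Then $Db_j=\partial_j[c\cdot(Dq/q-DL)]=0$, so the $b_j$ are constants. The restriction of any $F$-derivation to $\bar G$ is a combination of the $\partial_j$, with coefficients $\partial\theta_j$ or $\partial\theta_j/\theta_j$ respectively. Therefore
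\[
c\cdot\frac{\partial q}{q}-\sum_{\rm exp}b_j\frac{\partial\theta_j}{\theta_j}
=\partial\Big(c\cdot L+\sum_{\rm int}b_j\theta_j\Big),
\]
where the sums run over the exponentials and the integrals. Applying (R), we find that every $c\in\Sigma_G$ satisfies
\begin{eqnarray}
&&c\cdot L\in\bar F+\sum_{\rm int}\CC\,\theta_j,\label{B1}\\
&&c\in\CC\Lambda_F\quad\mbox{if all the $\theta_j$ are integrals},\label{B2}\\
&&c\in\CC n+\CC\Lambda_F\quad\mbox{for some $n\in\ZZ^m$, if there is one exponential}.\label{B3}
\end{eqnarray}
For (\ref{B3}), consider the group of integer pairs $(n,l)$ with $q^n\theta^l\in\bar F$. Its subgroup $l=0$ is $\Lambda_F$, and the quotient is cyclic. Statements (\ref{ax})--(\ref{B3}) use only $DL=Dq/q$, so they hold with any positive analytic vector in place of $q$.

We now bring in positivity and optimality. Let $B\subset\M^m$ have a basis of real-valued vectors $a_i$ which are independent at the base point. The Fisher matrix $\sum_ya_{iy}a_{jy}/q_y$ is positive definite there, so its determinant is a nonzero element of $\M$. Consequently
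\begin{equation}\label{fisher}
\M^m=(B/q)\oplus B^\perp .
\end{equation}
Take first $B=\M\Lambda_F$. If $q\in B$, every $F$-derivation has $\partial q\in B$ and $\xi\in B^\perp$, and hence $\xi=0$. Thus
\begin{equation}\label{birch}
q\in\M\Lambda_F\quad\Longrightarrow\quad q\in\bar F^m .
\end{equation}
Take next $B=A$, the span of the row differences $W_x-W_1$, and write $A^+=A/q$ and $A^-=A^\perp$. Every $K$-derivation has $\partial q=\sum_x(\partial p_x)W_x$ with $\sum_x\partial p_x=0$, so $\xi\in A^+$.

Let $G_0$ be generated over $\bar K$ by the logarithms of the nonzero $W_{xy}$, and let $G\supset G_0$ be differential. By (\ref{KT2}) a $G$-derivation has $\eta\in A^-$. Both $\xi$ and $\eta$ are orthogonal to $\Sigma_G$, by the definition of that space. Conversely, take any $\xi_0\in A^+\cap\Sigma_G^\perp$ and $\eta_0\in A^-\cap\Sigma_G^\perp$. By (\ref{ax}) some $G$-derivation has $\xi-\eta=\xi_0-\eta_0$, and (\ref{fisher}) forces $\xi=\xi_0$ and $\eta=\eta_0$. So the output and its logarithm can be varied independently:
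\begin{equation}\label{split}
\{(\xi,\eta):\ \partial\mbox{ a $G$-derivation}\}
=(A^+\cap\Sigma_G^\perp)\times(A^-\cap\Sigma_G^\perp).
\end{equation}
Moreover $\Sigma_G^\perp$ is the direct sum of the two factors.

Suppose finally that $C$ is algebraic over $G(q)$. A $G$-derivation with $\xi=0$ then annihilates $C$, and (\ref{KT2}) gives $q\cdot\eta=0$. By (\ref{split}), $q$ is orthogonal to the whole second factor. It is also orthogonal to $A^+$, because the entries of each vector of $A$ sum to zero. Hence it is orthogonal to $\Sigma_G^\perp$, and we have shown that
\begin{equation}\label{key}
C\mbox{ algebraic over }G(q)\quad\Longrightarrow\quad q\in\M\Sigma_G .
\end{equation}
If the $g_y$ lie in $\bar G$, then $\gamma U=\sum_xp_xh_x+q\cdot g$ is algebraic over $G(q)$. The simple form for the optimal prior therefore implies the hypothesis of (\ref{key}).

\section{Channels Built from Exponentials}

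In this section and the next, $K=\CC(\gamma,e^{a_1\gamma},\ldots,e^{a_r\gamma})$ with arbitrary constants $a_j$. This covers the channels of~\cite{KSEY}, whose error probability is $1/(1+e^\gamma)$.

A linear relation among logarithms can now be evaluated at two different temperatures. Let $u$ be a positive analytic vector and $f$ another vector, both with entries in $\bar K$, and suppose that $f\cdot\ln u\in\bar K$. Form $\Sigma_K$ with $u$ in place of $q$. Every $K$-derivation has $\xi=0$ and $f\cdot\eta=0$, so $f\in\M\Sigma_K$ by (\ref{ax}). The space $\Sigma_K$ is defined by constant linear equations. Hence $f(s)\in\Sigma_K$ at every point $s$ to which $f$ continues analytically. Applying (\ref{B1}) with $F=\CC$ and $G=K$ gives
\begin{equation}\label{two}
f(s)\cdot\ln u(\gamma)\ \mbox{ is an affine function of $\gamma$, for each fixed $s$.}
\end{equation}

Suppose that the simple form holds for the optimal prior, with $e^{g_y}\in\bar K$. The field $G=G_0(g)$ is generated over $\bar K$ by integrals, so $\Sigma_G\subset\CC\Lambda_K$ by (\ref{B2}). From (\ref{key}) and (\ref{birch}) we obtain
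\begin{equation}\label{alg}
\mbox{simple form with }e^{g_y}\in\bar K\quad\Longrightarrow\quad q\in\bar K^m .
\end{equation}
For a fixed prior the conclusion holds trivially.

Now let $g=0$. By (\ref{id}) the simple form says that $q\cdot\ln q$ is constant. By (\ref{alg}) we may apply (\ref{two}) with $f=u=q$, so $q(s)\cdot\ln q(\gamma)$ is affine in $\gamma$. By Gibbs' inequality it has a maximum at the interior point $\gamma=s$, and it is therefore constant. The case of equality in Gibbs' inequality gives $q(\gamma)=q(s)$. The converse is immediate from (\ref{id}), and we have proved the following.

\result{1}{Let the transition probabilities be rational functions of $\gamma$ and of finitely many exponentials $e^{a_j\gamma}$, and let $g=0$. Take either the optimal prior on a regular interval, or a fixed prior on an interval where $q>0$. Then the simple form holds if and only if $q$ is independent of the temperature.}

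For a fixed prior and $g=0$ one has $\langle E+\gamma\,dE/d\gamma\rangle_{x|y}=-Dq_y/q_y$. The two identities in (\ref{old}) are thus equivalent, and the theorem of~\cite{KSEY} is a case of uniform $q$. Some restriction on the temperature dependence is needed in Result~1, since an arbitrary analytic $q$ could move along a level curve of the entropy.

\section{Boltzmann Channels}

Is any symmetry really necessary? Consider channels of Boltzmann form,
\begin{equation}
W_{xy}=\frac{e^{-\gamma\varepsilon_{xy}}}{Z_x(\gamma)},\qquad
Z_x=\sum_ye^{-\gamma\varepsilon_{xy}},\qquad \min_y\varepsilon_{xy}=0,
\end{equation}
with arbitrary real constants $\varepsilon_{xy}$. Every strictly positive channel occurs in such a family at $\gamma=1$, and at $\gamma=0$ all the rows are uniform. We take $K$ to be generated by $\gamma$ and the $e^{-\gamma\varepsilon_{xy}}$.

Let $n_i$ be a basis of $\Lambda_K$. If $A\cap\M\Lambda_K\ne0$, there is a nontrivial relation
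\[
\sum_x\alpha_xW_x=\sum_if_in_i,\qquad\sum_x\alpha_x=0,
\]
whose coefficients may be taken in $K$. After multiplication by a power of $\gamma$, the vector $\alpha(0)$ is finite and nonzero. The left side vanishes at $\gamma=0$, so $f_i(0)=0$. By (\ref{KT2}),
\[
\sum_if_i\ln q^{n_i}-\sum_{x,y}\alpha_xW_{xy}\ln W_{xy}=0 .
\]
Applying (\ref{two}) at $s=0$, where $W_{xy}=1/m$, we find that
\begin{equation}\label{Z}
\sum_x\alpha_x(0)\ln Z_x(\gamma)\ \mbox{ is affine in }\gamma .
\end{equation}

Assume the simple form with $e^{g_y}\in\bar K$. By (\ref{alg}), $\Lambda_K=\ZZ^m$, so (\ref{Z}) applies to each difference $W_x-W_1$ of used rows. Thus $\ln(Z_x/Z_1)$ is affine. It vanishes at $\gamma=0$ and is bounded as $\gamma\to\infty$, so $Z_x=Z_1$. Distinct exponentials are linearly independent, and therefore the used rows are permutations of each other.

For an energy level $\omega$, let $n_{x\omega}$ be the indicator vector of $\{y:\varepsilon_{xy}=\omega\}$ minus that of $\{y:\varepsilon_{1y}=\omega\}$. Equation (\ref{KT2}) now gives
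\begin{equation}\label{levels}
\sum_\omega e^{-\gamma\omega}\,n_{x\omega}\cdot L=0 .
\end{equation}
By (\ref{two}), with $s$ varying, each $n_{x\omega}\cdot L$ is affine. The functions $e^{-\gamma\omega}$ and $\gamma e^{-\gamma\omega}$ are linearly independent, so (\ref{levels}) forces $n_{x\omega}\cdot L=0$. In other words,
\begin{equation}\label{prod}
\prod_{y:\ \varepsilon_{xy}=\omega}q_y\ \mbox{ is the same for all used $x$, for each level $\omega$.}
\end{equation}

Conversely, suppose that the used rows are permutations of each other and that (\ref{prod}) holds. The $n_{x\omega}$ then lie in $\Lambda_K$, and their span contains $A$. Every $K$-derivation has $\xi\in A^+\cap A^-=0$. Hence $q\in\bar K^m$, and $g=\ln q$ gives the simple form.

If the simple form holds with $g=0$, then in addition $q$ is constant by Result~1. The used rows have equal entropies, so (\ref{KT2}) gives $W_x\cdot L=q\cdot L$. Continuing this identity to $\gamma=0$ yields $\sum_y(q_y-1/m)\ln(mq_y)=0$. No term is negative, so $q$ is uniform. We have proved the following.

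\result{2}{Take a Boltzmann channel with its optimal prior on a regular interval.

(a) The simple form holds with $g=0$ if and only if the used rows are permutations of each other and the output is equiprobable.

(b) It holds for some $g$ with all $e^{g_y}$ algebraic over $K$ if and only if the used rows are permutations of each other and (\ref{prod}) holds.}

For Boltzmann channels and $g=0$, the symmetry of the rows and the equiprobable output assumed in~\cite{KSEY} are thus necessary. Example (\ref{ex1}) shows that the symmetry of the columns and the equiprobable input are not.

\section{General Discrete Memoryless Channels}

We return to an arbitrary analytic family and an arbitrary field $K$ as in Section~3. Call a function \emph{explicit} if, on some subinterval, it is obtained from $K$ by finitely many arithmetic operations, solutions of polynomial equations, exponentiations and indefinite integrations. This is Liouville's class of functions expressible by quadratures. Call it \emph{elementary} if the only integrals needed are logarithms. For a suitable base point, finitely many functions that are explicit on a common subinterval lie in $\bar G_N$ for some tower
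\begin{equation}\label{tower}
G_0\subset G_1\subset\cdots\subset G_N,\qquad G_{i+1}=\bar G_i(\theta_i),
\end{equation}
where each $\theta_i$ is an integral or an exponential over $G_i$.

The two solvable examples of Section~2 suggest two rules. Let $\Lambda$ be the smallest subgroup of $\ZZ^m$ closed under both of them.

\medskip\noindent
\emph{Rule 1.} If $q^n$ is algebraic over the field $K_\Lambda$ generated by $K$ and the monomials $q^{n'}$ with $n'\in\Lambda$, then $n\in\Lambda$.

\smallskip\noindent
\emph{Rule 2.} If an integer vector $n$ lies in $A+\M\Lambda$, then $n\in\Lambda$.
\medskip

\noindent This subgroup exists because $\ZZ^m$ is closed under the rules and intersections of closed subgroups are closed. By analyticity it does not depend on the base point within a regular interval.

Every monomial $q^n$ with $n\in\Lambda$ is elementary. To see this, we check that the group of all $n$ with elementary $q^n$ is closed under the rules. For Rule~1 this is clear. For Rule~2 write $n=\sum_x\alpha_x(W_x-W_1)+\sum_if_in_i$ with elementary $q^{n_i}$. All these vectors lie in $K^m$, so the coefficients may be taken in $K$. By (\ref{KT2}),
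\begin{equation}\label{solve}
q^n=\exp\Big[\sum_x\alpha_x(h_1-h_x)+\sum_if_i\ln q^{n_i}\Big],
\end{equation}
which is elementary.

We now show that no tower produces a monomial beyond those given by the two rules. Suppose that a differential field $G\supset G_0$ satisfies
\begin{equation}\label{inv}
\Sigma_G\subset\CC\Lambda .
\end{equation}
This has two consequences. First, a $K_\Lambda$-derivation has $\xi\in A^+\cap\Lambda^\perp\subset A^+\cap\Sigma_G^\perp$. By (\ref{split}) the same $\xi$ comes from a $G$-derivation, so $n\cdot\xi=0$ for all $n\in\Lambda_G$. Each such $q^n$ is therefore algebraic over $K_\Lambda$, and Rule~1 gives
\begin{equation}\label{c1}
\Lambda_G\subset\Lambda .
\end{equation}
Second, let $c$ be a constant vector with $c\cdot L\in\bar G$. By (\ref{split}), $c$ is orthogonal to $A^-\cap\Sigma_G^\perp=(A+\M\Sigma_G)^\perp$. Thus
\begin{equation}\label{c2}
c\cdot L\in\bar G\quad\Longrightarrow\quad c\in A+\M\Lambda .
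\end{equation}

We prove (\ref{inv}) along the tower (\ref{tower}) by induction. For $G_0$ it follows from (\ref{B2}), since $\Lambda_K\subset\Lambda$ by Rule~1. Assume it for $G_i$ and take $c\in\Sigma_{G_{i+1}}$.

If $\theta_i$ is an integral, then $c\in\CC\Lambda_{G_i}\subset\CC\Lambda$ by (\ref{B2}) and (\ref{c1}).

If $\theta_i$ is an exponential, then $c\cdot L\in\bar G_i$ by (\ref{B1}), and so $c\in A+\M\Lambda$ by (\ref{c2}). By (\ref{B3}) and (\ref{c1}) we can write $c=\mu n+c_0$, with $\mu\in\CC$, $n\in\ZZ^m$ and $c_0\in\CC\Lambda$. Either $\mu=0$, or $n\in A+\M\Lambda$ and Rule~2 gives $n\in\Lambda$. In both cases $c\in\CC\Lambda$, which completes the induction.

Suppose now that $C$ is explicit, or that the simple form holds with an explicit $g$. In either case $C$ is algebraic over $G_N(q)$ for some tower. By (\ref{key}) and (\ref{birch}), $q\in\bar G_N^m$. Hence $\Lambda_{G_N}=\ZZ^m$, and (\ref{c1}) gives $\Lambda=\ZZ^m$. Conversely, if $\Lambda=\ZZ^m$ then $q$ is elementary, and so are $p$ and $C$. The elementary choice $g=\ln q$ then gives $C=-\gamma U$ by (\ref{id}). This establishes the main theorem.

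\result{3}{For any analytic family of discrete memoryless channels, with the optimal prior on a regular interval, the following are equivalent.

(i) The simple form holds for some Hamiltonian (\ref{ham}) with explicit $g$.

(ii) The capacity is explicit.

(iii) The capacity and the optimal prior are elementary.

(iv) $\Lambda=\ZZ^m$.}

The theorem remains true if explicit functions may also involve solutions of linear differential equations whose coefficients have already been constructed. This admits, for example, Bessel and hypergeometric functions with fixed parameters. We only need to preserve (\ref{inv}) on passing from $G$ to the field $P$ generated over $\bar G$ by a fundamental system of solutions and their derivatives. We use three facts of differential Galois theory~\cite[Chapter 1]{vdPS}.
\begin{itemize}
\item The Galois group is connected, because $\bar G$ is algebraically closed in $P$.
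\item The fixed field $P_1$ of its commutator subgroup has a commutative Galois group over $\bar G$, and is therefore reached from $\bar G$ by integrals and exponentials.
\item The Lie algebras of the Galois group and of its commutator subgroup consist of the derivations of $P$, over $\bar G$ and over $P_1$ respectively, that commute with $D$. These span all derivations of $P$ over those fields.
\end{itemize}
For $c\in\Sigma_P$ and $\partial$ in the first Lie algebra, the quantity $b(\partial)$ defined as in (\ref{bj}) is constant. Hence $b([\partial_1,\partial_2])=\partial_1b(\partial_2)-\partial_2b(\partial_1)=0$. Since the group is connected, these commutators span the second Lie algebra, so (R) gives $c\in\Sigma_{P_1}$. The induction above gives $\Sigma_{P_1}\subset\CC\Lambda$, as required.

Both classical families of solvable channels are instances of (iv). For a symmetric channel $q\in K^m$, and Rule~1 alone gives $\Lambda=\ZZ^m$. If instead $A$ is spanned by integer vectors, Rule~2 puts them in $\Lambda$. Every $K_\Lambda$-derivation then has $\xi\in A^+\cap A^-=0$, and Rule~1 gives $\Lambda=\ZZ^m$. Muroga's case is $k=m$, where $A$ consists of all vectors with zero sum. The same argument covers $W=\lambda(\gamma)V+(1-\lambda(\gamma))R$ for every channel $V$ with rational entries, of any shape, where $R$ has identical rows.

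For binary inputs the rules can be worked out directly. Put $d=W_1-W_2$. Group the outputs with $d_y\not\equiv0$ into classes on which the ratio $W_{1y}:W_{2y}$ is the same function of $\gamma$. If $p_1\in\bar K$, then $\Lambda=\ZZ^m$. Otherwise the factorization $q_y=d_y(p_1+W_{2y}/d_y)$ shows that $\Lambda_K$ consists of the integer vectors whose sum over every class is zero. This lattice is closed under Rule~1. Rule~2 enlarges it exactly when the class sums of $d$ are proportional to integers. The new monomial is then a nonconstant rational function of $p_1$, and Rule~1 gives $\Lambda=\ZZ^m$. Thus \emph{a binary-input channel satisfies (i)--(iv) if and only if its optimal prior is algebraic over $K$, or the class sums of $d$ have constant rational ratios.}

This settles the third example of Section~2, with $K=\CC(\gamma,t)$. Its three outputs lie in different classes and $d=(1-t)(1,t,-1-t)$, so the second alternative fails. If $z$ were algebraic over $K$, then (\ref{two}) applied to (\ref{ex3}) would make $\ln z$ and $\ln(z+t)$ affine in $\gamma$. The left side of (\ref{ex3}) would be entire, whereas the right side has a pole at $\gamma=2\pi i$. So the first alternative fails as well.

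For larger alphabets, take a Boltzmann channel for which no nontrivial constant combination $\sum_x\alpha_x\ln Z_x$ over the used inputs, with $\sum_x\alpha_x=0$, is affine. Then $A\cap\M\Lambda_K=0$ by (\ref{Z}), and so $A\cap\M\Sigma_{G_0}=0$. Counting dimensions in (\ref{split}) for $G=G_0$ shows that the first factor has dimension $k-1$ and is all of $A^+$. Thus $K$-derivations realize every $\xi\in A^+$, and $p_2,\ldots,p_k$ are algebraically independent over $K$. Rule~1 now says that the integer vectors of $qA^\perp+\M\Lambda$ belong to $\Lambda$, where $p_2,\ldots,p_k$ may be treated as indeterminates. Both rules have become linear algebra. Starting from $\Lambda=0$, each enlargement raises the rank, so (iv) is decided after at most $m$ enlargements, without solving (\ref{KT2}).

In the remaining cases Rule~1 requires the algebraic relations of the optimal output, and we give no general algorithm for finding them. Note also that our results concern finite formulas valid on an interval of temperatures. They do not restrict representations by infinite series, or the value of the capacity at a single temperature.

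\end{document}
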